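\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}

\title{Universal sharp Strichartz estimates for the Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Liouville equation of any convex Hamiltonian, on a family of orbits which have no conjugate points and meet at most once, satisfies the $L^q_tL^r_x$ Strichartz estimates with the sharp constant of free transport whenever $q\geq r$. No bound on the curvature or the forces is required. For $q<r$ there is no uniform bound. We also show that the geodesic X-ray transform of every simple manifold has the Euclidean norm at the endpoint exponent, give a stable version of this inequality with optimal constant, and prove rigidity theorems for the case of equality.
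\end{abstract}
\maketitle

\section{Introduction}
For $n\geq1$, let $\rho_0f(t,x)=\int_{\R^n}f(x-tv,v)\dd v$ be the spatial density of a cloud of free particles. It satisfies the Strichartz estimate
\begin{equation}\label{free}
\|\rho_0f\|_{L^q_tL^r_x(\R^{n+1})}\leq C\|f\|_{L^p(\R^{2n})}
\end{equation}
for the exponents
\begin{equation}\label{exp}
n+1<p'<\infty,\qquad q=\frac{p'}{n},\qquad r'=\frac{p'}{2},
\end{equation}
which we assume throughout. This is due to Castella--Perthame \cite{CP} and Keel--Tao \cite{KT}, and the endpoint $p'=n+1$ fails \cite{BBGL}. When $q=r$, that is $p'=n+2$, the dual of \eqref{free} is the endpoint inequality for the X-ray transform on $\R^{n+1}$, whose sharp form was found by Christ \cite{Ch}, Drouot \cite{D1} and Flock \cite{F}. Drouot \cite{D2} proved that it is locally stable. Bez, Jeavons, Ozawa and Sugimoto \cite{BJOS} transferred this stability to \eqref{free}, and raised the problem of finding the sharp constant for other exponents, where the symmetry behind the earlier proofs is lost.

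Our aim is to show that the sharp constant does not depend on symmetry at all. It remains the same when the particles move in a curved space under arbitrary electric and magnetic forces, provided that their trajectories do not refocus. Strichartz estimates for the Liouville equation in other geometries have been studied by Salort \cite{S} and Germain--Latocca \cite{GL}; the bounds there depend on the geometry and may involve losses.

Let $M$ be an $n$-dimensional manifold, $I$ an open interval, and $m_t=m(t,x)\dd x$ a smooth family of positive smooth measures on $M$. Let $H(t,x,\xi)$ be smooth on an open subset of $I\times T^*M$, and let $\Omega$ be a Borel set of orbits $a=(x_a(t),\xi_a(t))_{t\in I}$ of $H$. We give $\Omega$ the Liouville measure $\mathrm{d}a=\mathrm{d}x\dd\xi$, computed at any fixed time. A function $f$ on $\Omega$ defines a solution of the Liouville equation
\[
\partial_tF+H_\xi\cdot\nabla_xF-H_x\cdot\nabla_\xi F=0
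\]
by $F(t,x_a(t),\xi_a(t))=f(a)$, with $F=0$ off these orbits. Its density with respect to $m_t$ is
\[
\rho f(t,x)=\frac1{m(t,x)}\int F(t,x,\xi)\dd\xi,
\]
and $L^r_x$ will mean $L^r(M,m_t)$. We make two assumptions.
\begin{itemize}
\item[(H1)] Along the orbits in $\Omega$, the matrix $H_{\xi\xi}$ is positive definite and $m^2\det H_{\xi\xi}\geq1$.
\item[(H2)] For $s\neq t$ in $I$, the map $a\mapsto(x_a(s),x_a(t))$ is injective on $\Omega$ and has no critical point in $\Omega$.
\end{itemize}
The determinant condition is independent of coordinates and normalises $m_t$. It holds with equality for $H=\frac12|\xi-\alpha|_g^2+V$ and the Riemannian volume, whatever the time-dependent metric $g$, one-form $\alpha$ and potential $V$. Condition (H2) says that two orbits meet at most once and that none has conjugate points. We denote by $J_a(s,t)$ the Jacobian of the map in (H2) with respect to $\mathrm{d}a$ and $m_s\otimes m_t$; for free transport it is $|t-s|^n$. Finally, set
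\[
b(\gamma)=\int_0^\pi\sin^\gamma\theta\dd\theta,\qquad K_\gamma=\frac{\pi^{\gamma+1}}{b(\gamma)},\qquad
C(n,p)=\bigg(\pi^n\,\frac{b(p'-n-2)}{b(p'-2)}\bigg)^{1/p'}.
\]

\begin{theorem}\label{main}
Assume \emph{(H1)} and \emph{(H2)}. If $q\geq r$, then
\begin{equation}\label{str}
\|\rho f\|_{L^q_tL^r_x(I\times M)}\leq C(n,p)\|f\|_{L^p(\Omega)}
\end{equation}
for every $f\in L^p(\Omega)$. If $J_a(s,t)\geq|t-s|^n$ for all $a,s,t$, then \eqref{str} also holds for $q<r$.

In both cases $C(n,p)$ is the best constant as soon as $\Omega$ contains a neighbourhood of an orbit on which $m^2\det H_{\xi\xi}=1$ at some time.
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item The usual proof of \eqref{free} starts from a dispersive estimate, which amounts to a pointwise lower bound on $J_a(s,t)$. Our hypotheses provide no such bound, so even the finiteness of the constant for $q\geq r$ needs a different argument.
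\item The threshold $q=r$ is exact: for $q<r$, no constant works for all systems satisfying (H1) and (H2). Convexity cannot be weakened to nondegeneracy either. See Section \ref{FR}.
\item In particular $C(n,p)$ is the best constant in \eqref{free} for all the exponents \eqref{exp}. It is attained by $f=\Delta^{-1/(2p-2)}$, where
\[
\Delta(x,v)=(1+|x|^2)(1+|v|^2)-(x\cdot v)^2 .
\]
\end{itemize}
\end{remarks}

The following are the main examples.

\begin{cor}\label{ex}
The estimate \eqref{str} holds in each of these cases.
\begin{itemize}
\item[(i)] $q\geq r$, $M$ is a complete simply connected Riemannian manifold without conjugate points, $H=\frac12|\xi|^2$, $I=\R$ and $\Omega$ consists of all orbits.
\item[(ii)] $q\geq r$, $H$ is a Tonelli Hamiltonian satisfying \emph{(H1)}, and $\Omega$ consists of the orbits which minimise the action on every compact subinterval of $I$.
\item[(iii)] $M$ is a Cartan--Hadamard manifold, $H=\frac12|\xi|^2+V(t,x)$ with $V$ smooth and concave in $x$, and $\Omega$ consists of all orbits defined on $I$. Here all the exponents \eqref{exp} are allowed.
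\end{itemize}
\end{cor}

Our second result concerns the geodesic X-ray transform. Let $M$ now be a connected Riemannian manifold of dimension $n+1$, not necessarily complete, and assume that
\begin{itemize}
\item[(G)] for every $x\in M$, the map $\exp_x$ is injective and has no critical point on its domain.
\end{itemize}
This covers the interior of any simple manifold, the manifolds in Corollary \ref{ex}(i), and the open hemisphere. By (G), a geodesic which leaves a small convex ball never returns to it. The set $\mathcal G$ of unoriented maximal geodesics therefore carries a measure $\mathrm{d}c$ determined by Santal\'o's formula: $\int_{SM}\phi=2\int_{\mathcal G}\int\phi(c'(t))\dd t\dd c$ for even $\phi\geq0$. We write $XG(c)=\int_cG$.

If $x$ and $y$ lie on a geodesic $c$, let $J(x,y)$ be the volume density at $y$ in polar coordinates centred at $x$. For $G\geq0$ put
\[
W_G(x,y)=\frac1{J(x,y)}\bigg(\frac{XG(c)}{\pi}\,\sin\Big(\frac{\pi}{XG(c)}\int_{[x,y]}G\Big)\bigg)^{n},
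\]
where $[x,y]$ is the segment of $c$ between the two points. We set $W_G(x,y)=0$ if there is no such $c$, or if $XG(c)\in\{0,\infty\}$.

\begin{theorem}\label{xray}
Assume \emph{(G)}. Then
\begin{equation}\label{X}
\|XG\|_{L^{n+2}(\mathcal G)}^{n+2}\leq K_n\|G\|_{L^{(n+2)/2}(M)}^{n+2},
\end{equation}
and $K_n$ is the best constant for every such $M$. Moreover, for $0\leq G\in L^{(n+2)/2}(M)$,
\begin{multline}\label{Xstab}
K_n\|G\|_{(n+2)/2}^{n+2}-\|XG\|_{n+2}^{n+2}\\
\geq K_n\int_M\int_M\Big((G(x)G(y))^{n/4}-W_G(x,y)^{1/2}\Big)^2G(x)G(y)\dd x\dd y,
\end{multline}
and the factor $K_n$ on the right-hand side cannot be increased.
\end{theorem}

For $G=1$, inequality \eqref{X} is the main step in Croke's isoperimetric inequality \cite{Cr}. The remainder in \eqref{Xstab} constrains the function and the metric together. It is not a distance to the set of extremisers, as in \cite{BJOS} and \cite{D2}; indeed our next result shows that this set is usually empty.

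\begin{theorem}\label{rigid}\leavevmode
\begin{itemize}
\item[(i)] Let $H=\frac12|\xi|^2+V(t,x)$ on $I\times\R^{2n}$ and $m=1$. Suppose that all orbits are defined on $I$ and that \emph{(H2)} holds for the set $\Omega$ of all orbits. Let $q\geq r$, with $q>r$ if $n=1$. Then \eqref{str} has an extremiser if and only if $\nabla_x^2V(t,x)=\kappa(t)\mathrm{Id}$ for some function $\kappa$, and $\varphi''+\kappa\varphi=0$ has a positive solution for which $\int\varphi^{-2}$ diverges at both ends of $I$.
\item[(ii)] Assume \emph{(G)} and $n\geq2$. If \eqref{X} has an extremiser, then $M$ has constant curvature $\kappa\geq0$ and almost every maximal geodesic has length $\pi/\sqrt\kappa\in(0,\infty]$. In particular, the only complete example is $\R^{n+1}$.
\end{itemize}
\end{theorem}

We do not classify the cases of equality when $n=1$ and $q=r$.

The proofs parametrise an orbit by two of its points. This device goes back to Drury \cite{Dr} for the Euclidean X-ray transform (see \cite{BBI} for its use with \eqref{free}) and to Croke \cite{Cr} on manifolds. Along each orbit we use the determinant inequality and the application of Jensen's inequality from Berger--Kazdan \cite{BK}, with time measured by the test function itself. To pass from $q=r$ to $q>r$ we introduce a second clock, common to all orbits and built from the spatial norms of the test function.

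\emph{Organisation.} Section \ref{s-orbit} contains the two lemmas about a single orbit. Theorems \ref{main}, \ref{xray} and \ref{rigid} are proved in Sections \ref{s-main}, \ref{s-xray} and \ref{s-rigid}. Section \ref{FR} gives the counterexamples.

\section{Estimates along a single orbit}\label{s-orbit}
For a locally integrable function $k\geq0$ on an open interval $I$, define
\[
j_k(s,t)=\frac{1}{\sqrt{k(s)k(t)}}\bigg|\int_s^tk\bigg|\qquad\text{when }k(s)k(t)>0.
\]

\begin{lemma}\label{line}
Let $\gamma>0$. Let $w\geq0$ be measurable on $I$, not almost everywhere zero, and zero wherever $k$ is zero. Put $\mathrm{d}\omega=w(s)w(t)\dd s\dd t$ and $D=j_k(s,t)\sqrt{w(s)w(t)}$, and suppose that $\int D^\gamma\dd\omega<\infty$. Then $L=\int_Iw$ is finite, and the function
\[
S(s,t)=\frac L\pi\bigg|\sin\Big(\frac\pi L\int_s^tw\Big)\bigg|
\]
satisfies $\int S^\gamma\dd\omega=K_\gamma^{-1}L^{\gamma+2}$ and
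\begin{equation}\label{rem}
\int D^\gamma\dd\omega-K_\gamma^{-1}L^{\gamma+2}\geq\int\big(D^{\gamma/2}-S^{\gamma/2}\big)^2\dd\omega .
\end{equation}
If the left-hand side vanishes, then $\int k$ diverges at both ends of $I$ and $w>0$ almost everywhere on $\{k>0\}$.
\end{lemma}

Without the remainder, this is the one-dimensional case of the sharp reversed Hardy--Littlewood--Sobolev inequality of Dou--Zhu \cite{DZ}; see also \cite{NN}. Expanding the square shows that \eqref{rem} is equivalent to $\int(DS)^{\gamma/2}\dd\omega\geq\int S^\gamma\dd\omega$. Hence \eqref{rem} remains true if $D$ is replaced by any larger function whose $\gamma$-th power is integrable.

\begin{proof}
The substitution $x=\int^tk$ carries $k\dd t$ to Lebesgue measure on an interval. Replacing $w$ by $w/k$, extended by zero, reduces us to $I=\R$ and $k=1$. The final assertion then says that $w>0$ almost everywhere on $\R$. When $L<\infty$ we normalise $L=\pi$ and use the variable $\theta(x)=\int_{-\infty}^xw$. This gives $\int S^\gamma\dd\omega=\pi b(\gamma)$, as stated.

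Suppose first that $w$ is continuous and positive on a compact interval and zero outside it. Write $\mathrm{d}x/\mathrm{d}\theta=e^{u(\theta)}/\sin^2\theta$, so that $u\in L^1(0,\pi)$. On the triangle $T=\{0<\theta_1<\theta_2<\pi\}$ we have
\[
\frac DS=e^{-(u(\theta_1)+u(\theta_2))/2}\int e^u\dd\nu,\qquad
\mathrm{d}\nu=\frac{\sin\theta_1\sin\theta_2}{\sin(\theta_2-\theta_1)}\,\frac{\mathbf 1_{[\theta_1,\theta_2]}(\theta)}{\sin^2\theta}\dd\theta .
\]
Since $\nu$ is a probability measure, Jensen's inequality gives
\begin{equation}\label{jensen}
\log\frac DS\geq\int u\dd\nu-\frac{u(\theta_1)+u(\theta_2)}2.
\end{equation}
Integrate over $T$ against $\sin^\gamma(\theta_2-\theta_1)$. The last term contributes $-\frac12b(\gamma)\int_0^\pi u$. The first contributes $\int_0^\pi u\,\Phi/\sin^2\theta\dd\theta$, where
\[
\Phi(\theta)=\int_0^\theta\int_\theta^\pi\sin\theta_1\sin\theta_2\sin^{\gamma-1}(\theta_2-\theta_1)\dd\theta_2\dd\theta_1 .
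\]
Differentiating, and shifting $\theta_1$ by $\pi$ to combine the two resulting integrals, we find
\[
\Phi'(\theta)=\sin\theta\int_0^\pi\sin(\theta+\alpha)\sin^{\gamma-1}\alpha\dd\alpha=b(\gamma)\sin\theta\cos\theta .
\]
Thus $\Phi=\frac12b(\gamma)\sin^2\theta$, the two contributions cancel, and $\int S^\gamma\log(D/S)\dd\omega\geq0$. Now \eqref{rem} follows from the inequality $z-1-\log z\geq(\sqrt z-1)^2$ with $z=(D/S)^\gamma$.

Dominated convergence extends \eqref{rem} to bounded $w$ of compact support. For general $w$, apply it to $\min(w,N)\mathbf 1_{[-N,N]}$ and let $N\to\infty$. Monotone convergence gives $L<\infty$ and handles the left-hand side, and Fatou's lemma handles the right-hand side.

Finally, suppose that the left-hand side vanishes, and let $P=\{w>0\}$. For almost every $(x,y)\in P^2$ we have
\[
(x-y)\sqrt{w(x)w(y)}=\sin(\theta(x)-\theta(y)).
\]
Using two generic values of $y$, we obtain vectors $e_0,e_1\in\R^2$ such that
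\[
(\cos\theta(x),\sin\theta(x))=\sqrt{w(x)}\,(e_0+xe_1)\quad\text{for almost every }x\in P.
\]
Substituting back gives $\det(e_0,e_1)=1$. So $w=|e_0+xe_1|^{-2}$ on $P$, and this function has integral $\pi$ over $\R$. Since $\int_Pw=\pi$, the set $P$ has full measure.
\end{proof}

Next we compare the Jacobian of the flow with a scalar kernel $j_k$. Consider a linear Hamiltonian system on $I$ with smooth $n\times n$ coefficients,
\begin{equation}\label{lin}
y'=Py+Q\eta,\qquad\eta'=-Ry-P^{T}\eta,
\end{equation}
where $Q$ and $R$ are symmetric, $Q>0$ and $\det Q\geq1$. Let $J(s,t)$ be the absolute value of the determinant of the map $\eta(s)\mapsto y(t)$, defined on solutions with $y(s)=0$.

\begin{lemma}\label{jacobi}
If $J(s,t)\neq0$ for all $s\neq t$, then there is a smooth $k>0$ on $I$ such that $J\geq j_k^n$.

Suppose also that $P=0$, $Q=\mathrm{Id}$, and $J(s,t)=j_k(s,t)^n$ for some $s<t$. Then $R=-(\varphi''/\varphi)\mathrm{Id}$ on $[s,t]$, where $\varphi=k^{-1/2}$.
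\end{lemma}

\begin{proof}
We use a classical fact \cite[Chapter XI, \S10]{H}: if $Q>0$ and \eqref{lin} has no conjugate points on an open interval, then it has a matrix solution $(A,B)$ with $A^TB$ symmetric and $A$ invertible throughout that interval.

For any solution $(y,\eta)$, the vector $d=A^T\eta-B^Ty$ is constant, and
\[
(A^{-1}y)'=Nd,\qquad N=A^{-1}QA^{-T}.
\]
If $y(s)=0$, it follows that $y(t)=A(t)\big(\int_s^tN\big)A(s)^T\eta(s)$. Put $k=|\det A|^{-2/n}$, so that $(\det N)^{1/n}\geq k$. By Minkowski's determinant inequality, for $s<t$,
\[
J(s,t)^{1/n}=\frac{\big(\det\int_s^tN\big)^{1/n}}{\sqrt{k(s)k(t)}}\geq\frac{\int_s^t(\det N)^{1/n}}{\sqrt{k(s)k(t)}}\geq j_k(s,t).
\]

Equality forces $N/k$ to be constant on $[s,t]$. If $Q=\mathrm{Id}$, then after multiplying $A$ on the right by a constant matrix we have $A=\varphi O$ there, with $O$ orthogonal. If also $P=0$, then $B=A'$. The symmetry of $A^TB$ shows that the skew-symmetric matrix $O^TO'$ is symmetric. Hence $O$ is constant, and $A''+RA=0$ gives the claim.
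\end{proof}

\section{Convex Hamiltonians - proof of Theorem \ref{main} and Corollary \ref{ex}}\label{s-main}
We write
\[
\sigma=p',\qquad\gamma=\sigma-2>0,\qquad\beta=\sigma-n-2>-1 .
\]
Then $r'=\sigma/2$ and $\sigma/q'=\beta+2$, and $q\geq r$ if and only if $\beta\geq0$. Since the flow preserves Liouville measure, the adjoint of $\rho$ is
\[
\rho^*G(a)=\int_Iw_a(t)\dd t,\qquad w_a(t)=G(t,x_a(t)).
\]
Let $G\geq0$ be Borel and put $h(t)=\|G(t,\cdot)\|_{L^{r'}_x}$. We may assume that $G(t,\cdot)$ vanishes identically whenever $h(t)=0$, and that $\int_Ih^{q'}=\pi$. As $C(n,p)^\sigma\pi^{\beta+2}=K_\gamma\pi b(\beta)$, duality reduces \eqref{str} to
\begin{equation}\label{goal}
\int_\Omega(\rho^*G)^\sigma\dd a\leq K_\gamma\,\pi b(\beta).
\end{equation}
The injectivity in (H2) and the area formula give, for $s\neq t$,
\begin{equation}\label{two}
\int_\Omega(w_a(s)w_a(t))^{\sigma/2}J_a(s,t)\dd a\leq(h(s)h(t))^{\sigma/2}.
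\end{equation}

\emph{The case $q\geq r$.} Fix $a\in\Omega$, and choose time-dependent coordinates near $x_a(t)$ in which $m(t,x_a(t))=1$. Such a change of coordinates adds to $H$ a term linear in $\xi$, and so preserves (H1). The linearised flow along $a$ has the form \eqref{lin} with $Q=H_{\xi\xi}$ and $J=J_a$. Lemma \ref{jacobi} gives a smooth $k_a>0$ on $I$ with $J_a\geq j_{k_a}^n$.

The second clock is defined by
\[
\psi(t)=\int_{\inf I}^th^{q'},\qquad I_0=\{t\in I:0<\psi(t)<\pi\},\qquad k_0=\frac{\psi'}{\sin^2\psi}.
\]
The function $k_0$ is locally integrable on the open interval $I_0$, and $w_a=0$ almost everywhere outside $I_0$. Moreover
\[
j_{k_0}(s,t)=\frac{|\sin(\psi(t)-\psi(s))|}{\sqrt{\psi'(s)\psi'(t)}} .
\]
Let $k=k_a^{n/\gamma}k_0^{\beta/\gamma}$ on $I_0$, with $k=k_a$ if $\beta=0$. Since $n+\beta=\gamma$ and $\beta\geq0$, H\"older's inequality for $\int_s^tk$ gives
\begin{equation}\label{holder}
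j_k^\gamma\leq j_{k_a}^n\,j_{k_0}^\beta\leq J_a\,j_{k_0}^\beta .
\end{equation}
Lemma \ref{line} therefore yields
\begin{equation}\label{orbit}
\rho^*G(a)^\sigma\leq K_\gamma\iint(w_a(s)w_a(t))^{\sigma/2}J_a(s,t)\,j_{k_0}(s,t)^\beta\dd s\dd t,
\end{equation}
where we integrate over those $s,t\in I_0$ with $h(s)h(t)>0$. The function $k_a$ no longer appears. Integrate over $a$, and use \eqref{two} together with $h^{\sigma/2}=(\psi')^{1+\beta/2}$. This gives
\[
\int_\Omega(\rho^*G)^\sigma\dd a\leq K_\gamma\iint|\sin(\psi(t)-\psi(s))|^\beta\,\psi'(s)\psi'(t)\dd s\dd t=K_\gamma\,\pi b(\beta),
\]
which is \eqref{goal}.

\emph{The case $q<r$.} Here $-1<\beta<0$, and by assumption $|t-s|^\gamma\leq J_a(s,t)|t-s|^\beta$. Lemma \ref{line} with $k=1$, followed by \eqref{two}, gives
\[
\int_\Omega(\rho^*G)^\sigma\dd a\leq K_\gamma\iint(h(s)h(t))^{\sigma/2}|t-s|^\beta\dd s\dd t .
\]
Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{L} on the line states that
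\[
\iint g(s)g(t)|t-s|^\beta\dd s\dd t\leq\pi^{-1-\beta}\,b(\beta)\,\|g\|_{2/(2+\beta)}^2\qquad(g\geq0).
\]
Taking $g=h^{\sigma/2}$ proves \eqref{goal}.

\emph{Sharpness.} For free transport take $G=(1+t^2+|x|^2)^{-1}$, so that $\rho_0^*G=\pi\Delta^{-1/2}$. Let
\[
c(\sigma)=\int_{\R^n}(1+|x|^2)^{-\sigma/2}\dd x=\pi^{n/2}\frac{\Gamma(\frac{\sigma-n}2)}{\Gamma(\frac\sigma2)} .
\]
Integrating first in $v$ gives $\|\rho_0^*G\|_\sigma^\sigma=\pi^\sigma c(\sigma)c(\sigma-1)$, while $\|G\|_{L^{q'}_tL^{r'}_x}^\sigma=\pi^{\sigma-n}c(\sigma)^2$. The quotient is $\pi^nc(\sigma-1)/c(\sigma)=C(n,p)^\sigma$. Thus $C(n,p)$ is the best constant in \eqref{free}, and $(\rho_0^*G)^{\sigma-1}$ is an extremiser.

In general, let $a_0$ be an interior orbit of $\Omega$ with $m^2\det H_{\xi\xi}=1$ at time $t_0$. Choose coordinates in which $m=1$ and $H_{\xi\xi}=\mathrm{Id}$ at the point $(t_0,x_0,\xi_0)$ of $a_0$. Given $0\leq f_0\in C_c(\R^{2n})$, prescribe at time $t_0$ the data
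\[
f_0(y,v),\qquad y=\frac{x-x_0}{\varepsilon\delta},\quad v=\frac{\xi-\xi_0}{\varepsilon}.
\]
As $\varepsilon\to0$ and then $\delta\to0$, the linearised equation \eqref{lin} shows that
\[
\frac{x_a(t_0+\delta\tau)-x_{a_0}(t_0+\delta\tau)}{\varepsilon\delta}\longrightarrow y+\tau v
\]
locally uniformly in $(\tau,y,v)$. Hence the rescaled densities converge weakly to $\rho_0f_0(\tau,\cdot)$ for each $\tau$. By \eqref{exp}, the powers of $\varepsilon$ and $\delta$ cancel in the quotient $\|\rho f\|/\|f\|$. Weak lower semicontinuity in $L^r_x$ and Fatou's lemma in $\tau$ now give $\|\rho\|\geq\|\rho_0f_0\|/\|f_0\|$. Taking the supremum over $f_0$ completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{ex}]
In (i), each $\exp_x$ is a diffeomorphism by the Cartan--Hadamard theorem, and (H2) follows.

In (ii), minimisers on an open interval have no conjugate points, by Jacobi's theorem. If two distinct minimisers met twice, exchanging the arcs between the meeting points would produce a minimiser with a corner, which is impossible.

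In (iii), the distance function on $M\times M$ is convex and $V$ is concave. So the distance between two orbits is convex in $t$, and distinct orbits meet at most once. Likewise the length of any solution of the linearised equation is convex in $t$. If $y(s)=0$, it follows that $|y(t)|\geq|t-s||y'(s)|$. Therefore $J_a(s,t)\geq|t-s|^n$.
\end{proof}

\section{Stability for the geodesic X-ray transform - proof of Theorem \ref{xray}}\label{s-xray}
Let $\mathcal V\subset M\times M$ be the set of pairs joined by a geodesic. Polar coordinates, (G) and Santal\'o's formula give
\begin{equation}\label{santalo}
\int_{\mathcal G}\iint\phi(c(s),c(t))\,J(c(s),c(t))\dd s\dd t\dd c=\iint_{\mathcal V}\phi(x,y)\dd x\dd y
\end{equation}
for all $\phi\geq0$. In a parallel orthonormal frame, the normal Jacobi fields along $c$ solve \eqref{lin} with $P=0$, $Q=\mathrm{Id}$ and $R$ the curvature matrix. By Lemma \ref{jacobi}, $J\geq j_k^n$ along $c$ for some smooth $k>0$.

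Let $0\leq G\in L^{(n+2)/2}(M)$ and $w=G\circ c$. We apply Lemma \ref{line} with $\gamma=n$, replacing $D$ by the larger function $J^{1/n}\sqrt{w(s)w(t)}$. By \eqref{santalo}, its $n$-th power is $\omega$-integrable for almost every $c$. Since $S^n=JW_G$, we obtain
\begin{multline*}
\iint(w(s)w(t))^{\frac{n+2}2}J\dd s\dd t-K_n^{-1}XG(c)^{n+2}\\
\geq\iint\Big((w(s)w(t))^{n/4}-W_G^{1/2}\Big)^2w(s)w(t)\,J\dd s\dd t .
\end{multline*}
Integrate over $\mathcal G$ using \eqref{santalo}, and add to both sides the integral of $(G(x)G(y))^{(n+2)/2}$ over the complement of $\mathcal V$. This proves \eqref{Xstab}, and hence \eqref{X}.

On $\R^{n+1}$, the restriction of $G=(1+|x|^2)^{-1}$ to any line satisfies $D=S$ with $k=1$, so equality holds in \eqref{X}. On a general $M$, transplant compactly supported approximations of this function to shrinking balls about one point. The rescaled metrics converge smoothly to the Euclidean one. Fatou's lemma, applied to
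\[
\|XG\|_{n+2}^{n+2}=\frac12\int_{SM}G\,(XG)^{n+1},
\]
shows that $K_n$ cannot be lowered.

For the last assertion, fix $N$ points in a small convex ball, and let $G$ be the indicator function of the union of the balls of radius $\delta$ about them. Then $\|G\|_{(n+2)/2}^{n+2}$ is the square of the total volume, which is of order $N^2\delta^{2n+2}$. The geodesics meeting more than one ball have measure $O_N(\delta^{2n})$, and contribute $O_N(\delta^{3n+2})$ to $\|XG\|_{n+2}^{n+2}$. Applying \eqref{X} to each ball separately, we find
\[
\limsup_{\delta\to0}\frac{\|XG\|_{n+2}^{n+2}}{\|G\|_{(n+2)/2}^{n+2}}\leq\frac{K_n}N .
\]
So there is a sequence of normalised $G\geq0$ with $\|XG\|_{n+2}\to0$. By Lemma \ref{line} and \eqref{santalo},
\[
\iint W_G(x,y)G(x)G(y)\dd x\dd y=K_n^{-1}\|XG\|_{n+2}^{n+2}.
\]
Hence both sides of \eqref{Xstab} tend to $K_n$ along this sequence. This completes the proof.

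\section{Rigidity - proof of Theorem \ref{rigid}}\label{s-rigid}
(i) If \eqref{str} has an extremiser, then by duality equality holds in \eqref{goal} for some $G\geq0$. So \eqref{orbit} is an equality, with finite sides, for almost every $a$.

Take such an $a$ in $\Omega_+=\{\rho^*G>0\}$. By Lemma \ref{line}, $\int k$ diverges at both ends of $I_0$, and $w_a>0$ almost everywhere on $\{k>0\}$. Hence both inequalities in \eqref{holder} are equalities for a sequence of pairs $(s,t)$ such that the intervals $[s,t]$ exhaust $I_0$. If $\beta>0$, equality in H\"older's inequality shows that $k_a$ is a constant multiple of $k_0$ on $I_0$. Whether or not $\beta>0$, it follows that $k$ is a positive multiple of $k_a$. As $k_a$ is continuous on $I$, the divergence of $\int k$ forces $I_0=I$. Thus $w_a>0$ almost everywhere on $I$, the integral of $k_a$ diverges at both ends of $I$, and Lemma \ref{jacobi} gives
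\begin{equation}\label{hess}
\nabla_x^2V(t,x_a(t))=-\frac{\varphi_a''(t)}{\varphi_a(t)}\,\mathrm{Id},\qquad\varphi_a=k_a^{-1/2}.
\end{equation}

We claim that $\Omega_+$ has full measure. By Fubini's theorem, for almost every $t$ it agrees with $\{a:G(t,x_a(t))>0\}$ up to a null set. Choose two such times $s\neq t$. By (H2), $(x_a(s),x_a(t))$ are local coordinates on $\Omega$. The indicator function of $\Omega_+$ depends only on the first of these, and also only on the second, so it is locally constant almost everywhere. Since $\Omega=\R^{2n}$ is connected, the claim follows.

By \eqref{hess} and continuity, $\nabla_x^2V=\kappa(t,x)\mathrm{Id}$ everywhere. If $n\geq2$, then $\partial_i\kappa=\partial_j(\partial_i\partial_jV)=0$ for $j\neq i$, so $\kappa$ depends only on $t$. If $n=1$, then $\beta>0$. In that case the functions $k_a$ are all proportional to $k_0$, and \eqref{hess} gives the same conclusion. Any one of the $\varphi_a$ is the required solution.

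Conversely, suppose that $\kappa$ and $\varphi$ are as stated, and fix an orbit $(x_0(t),\xi_0(t))$. The substitution
\[
\tau=\int^t\varphi^{-2},\qquad y=\frac{x-x_0}\varphi,\qquad v=\varphi(\xi-\xi_0)-\varphi'(x-x_0)
\]
preserves Liouville measure and turns the flow into free transport for $\tau\in\R$. It also preserves the mixed norm of the density, because $nq/r'=2$. So the extremisers of \eqref{free} give extremisers of \eqref{str}.

(ii) Let $G\geq0$ be an extremiser. For almost every $c$ with $XG(c)>0$, equality holds in Lemma \ref{line} and in the bound $J\geq j_k^n$. As above, $G>0$ almost everywhere on $c$, the curvature matrix along $c$ is $-(\varphi''/\varphi)\mathrm{Id}$, and $\int\varphi^{-2}$ diverges at both ends of $c$.

By \eqref{santalo}, the indicator function of $\{G>0\}$ takes the same value at $x$ and $y$ for almost every $(x,y)\in\mathcal V$. Nearby points are always joined by a geodesic and $M$ is connected, so $G>0$ almost everywhere. By continuity, the curvature matrix is scalar along every geodesic. Thus any two planes in $T_xM$ with a common line have the same sectional curvature. Since $\dim M\geq3$, Schur's lemma shows that the curvature is a constant $\kappa$.

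It remains to inspect the positive solutions of $\varphi''+\kappa\varphi=0$. If $\kappa<0$, there is none for which $\int\varphi^{-2}$ diverges at both ends. If $\kappa=0$, the interval must be $\R$, and if $\kappa>0$ it must have length $\pi/\sqrt\kappa$. Finally, if $M$ is complete then $\kappa=0$, and (G) shows that $\exp_x$ is an isometry from $\R^{n+1}$ onto $M$.

\section{Further results}\label{FR}
We first show that the range $q\geq r$ in Theorem \ref{main} cannot be enlarged. The example is free transport, observed on time slices which advance mainly in a thin region at each moment.

\begin{prop}
If $q<r$, then the norm of $\rho:L^p\to L^q_tL^r_x$ is unbounded over the systems on $M=\R^n$ which satisfy \emph{(H1)} and \emph{(H2)}.
\end{prop}

\begin{proof}
Fix $0\leq\chi\in C_c^\infty(0,1)$ with integral one. For small $\delta>0$, define
\[
\Theta(z)=\int_0^z\Big(\delta+\sum_{j\in\mathbb Z}\chi(z'-j/\delta)\Big)\dd z',\qquad
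\vartheta(\tau,x)=\delta^2\,\Theta(\tau+x_1/\delta).
\]
Then $\vartheta_\tau>0$ and $|\nabla_x\vartheta|\lesssim\delta$, where implicit constants are independent of $\delta$. The slices $t=\vartheta(\tau,x)$, $\tau\in\R$, foliate $\R^{n+1}$. Each line $x=x_0+tv$ with $|v|<2$ crosses every slice exactly once, transversally.

We use $\tau$ as the time variable. The Poincar\'e--Cartan form of free motion becomes
\[
v\cdot\mathrm{d}x-\tfrac12|v|^2\dd t=\xi\cdot\mathrm{d}x-H\dd\tau,\qquad
\xi=v-\tfrac12|v|^2\nabla_x\vartheta,\quad H=\tfrac12\vartheta_\tau|v|^2 .
\]
On $|v|<2$, the map $v\mapsto\xi$ is within $O(\delta)$ of the identity in $C^2$. So $H$ is a smooth function of $(\tau,x,\xi)$ on an open set, and $H_{\xi\xi}=\vartheta_\tau(\mathrm{Id}+O(\delta))$. Its orbits are the lines above, with Liouville measure $\mathrm{d}x_0\dd v$. Condition (H1) holds with $m=2\vartheta_\tau^{-n/2}$. Condition (H2) holds because a line depends smoothly on any two of its points.

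Let $f=1$ on $\Omega=\{|x_0|<\sqrt n+4,\ |v|<1\}$, so that $\|f\|_p$ is independent of $\delta$. For $0\leq\tau\leq\delta^{-3}$ and $x\in[0,1]^n$ we have $0\leq\vartheta\leq3$, and therefore $\rho f\gtrsim1/m$. Since $n(r-1)/2=r/q$, and since $x_1/\delta$ runs over a full period of $\Theta'$,
\[
\|\rho f(\tau,\cdot)\|_{L^r_x}^r\gtrsim\int_{[0,1]^n}\vartheta_\tau^{r/q}\dd x\gtrsim\delta^{1+2r/q}.
\]
Raising this to the power $q/r$ and integrating over $0\leq\tau\leq\delta^{-3}$ gives $\|\rho f\|^q\gtrsim\delta^{q/r-1}$. This tends to infinity as $\delta\to0$.
\end{proof}

Convexity is also essential.

\begin{prop}
Let $n=2$, and replace \emph{(H1)} by $m^2|\det H_{\xi\xi}|=1$. Then there is no uniform bound for $\rho$, for any of the exponents \eqref{exp}.
\end{prop}

\begin{proof}
Identify $\R^2$ with $\mathbb C$, and let $z:(0,T)\to\mathbb C$ be a smooth injective curve of unit speed in the unit disc. The map $\xi\mapsto z'(t)\bar\xi$ is a reflection, so it is the Hessian of a quadratic form $H(t,\xi)$ with $\det H_{\xi\xi}=-1$. The orbits are $x_0+z(t)\bar\xi$, and they satisfy (H2). Take $m=1$, and let $f$ be the indicator function of $\{|x_0|<2,\ |\xi|<1\}$. Then $\rho f=\pi$ on the unit disc at all times. Hence $\|\rho f\|\gtrsim T^{1/q}$, and $T$ is arbitrary.
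\end{proof}

\begin{remark}
The injectivity in (H2) cannot be dropped, as one sees from data independent of $x$ on a flat torus. It is enough, however, to control how often (H2) fails. Assume (H1) and $q\geq r$. Suppose that each orbit in $\Omega$ can be cut into at most $N_1$ open arcs without conjugate points, and that at most $N_2$ orbits in $\Omega$ join any two distinct points of $I\times M$. Then H\"older's inequality for the sum over the arcs gives \eqref{orbit} with an extra factor $N_1^{\sigma-1}$, and the area formula gives \eqref{two} with an extra factor $N_2$. Therefore \eqref{str} holds with the constant $N_1^{1/p}N_2^{1/p'}C(n,p)$.
\end{remark}

\end{document}
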